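\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ex}{\exp^{\ast}}

\begin{document}
\title[Optimal conditions in PNT equivalences]{Optimal conditions in the PNT equivalences for Beurling numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N80; Secondary 11M41, 11M45}
\keywords{Beurling generalized numbers; sharp Mertens relation; prime number theorem; Euler constant; Landau relations}

\begin{abstract}
For Beurling generalized numbers, Debruyne and Vindas deduced the sharp Mertens relation from the prime number theorem, the estimate $N(x)=ax+o(x/\log x)$, and an $L^1$ condition on the remainder. We characterize the sharp Mertens relation under a weaker condition, of bounded variation type. Among the hypotheses that are insensitive to changing a set of primes with convergent reciprocal sum, this condition is the weakest possible. We also determine the optimal error in Mertens' formula for prescribed remainders in the counting functions, and an exact threshold for the equivalence of the Landau relations for the M\"obius function.
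\end{abstract}

\maketitle

\section{Introduction}

For the rational primes, a short elementary argument leads from the prime number theorem (PNT) to the sharp form of Mertens' formula. Diamond and Zhang \cite{dz2012,dzbook} discovered that this step needs additional hypotheses for Beurling generalized numbers, and Debruyne and Vindas \cite{dv} weakened those hypotheses. The purpose of this article is to find the optimal ones. We work with Chebyshev's identity throughout. It is inverted by a Mercerian argument, while duality and a renewal equation show when the inversion breaks down.

We first fix the terminology \cite{beurling,dzbook}. A \emph{generalized number system} is a pair of non-decreasing right continuous functions $N$ and $\Pi$, supported in $[1,\infty)$, such that $\Pi(1)=0$ and $\dd N$ is the exponential of $\dd\Pi$ for multiplicative convolution. Its zeta function is $\zeta(s)=\int_{1^-}^\infty x^{-s}\dd N(x)$. The system is \emph{discrete} if $\Pi(x)=\sum_{p_k^j\le x}1/j$ for an unbounded sequence of generalized primes $1<p_1\le p_2\le\cdots$, in which case $N$ counts their products. We put
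\[
\psi(x)=\int_1^x\log u\,\dd\Pi(u),\qquad \psi_1(x)=\int_1^x\frac{\dd\psi(u)}{u}.
\]
The PNT is the statement $\psi(x)\sim x$. It always follows from the \emph{sharp Mertens relation}
\begin{equation}\label{SM}
\psi_1(x)=\log x+c+o(1).
\end{equation}
The main theorem of \cite{dv} gives the converse when, for some $a>0$,
\begin{equation}\label{littleo}
N(x)=ax+o\left(\frac{x}{\log x}\right)
\end{equation}
and
\begin{equation}\label{L1}
\int_1^\infty\frac{|N(x)-ax|}{x^2}\,\dd x<\infty,
\end{equation}
or when these conditions hold after convolution with suitable kernels. To our knowledge, this is the best result available. Later work on PNT equivalences \cite{ddv,dmv,vindas} has concentrated on the M\"obius function; see also the survey \cite{dz2017}.

A consequence of \eqref{littleo} and \eqref{L1} is the existence of the \emph{Euler constant}
\begin{equation}\label{euler}
\gamma_N=\lim_{x\to\infty}\left(\int_{1^-}^x\frac{\dd N(u)}{u}-a\log x\right).
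\end{equation}
Under \eqref{littleo}, its existence amounts to the convergence of the integral \eqref{L1} without absolute values, and it is necessary for \eqref{SM} (Remark \ref{rem1}). In its simplest form, our first result reads:

\begin{theorem}\label{th1}
Suppose that \eqref{littleo} holds with $a>0$ and that
\begin{equation}\label{doubling}
\int_1^\infty\frac{|N(2x)-2N(x)|}{x^2}\,\dd x<\infty.
\end{equation}
Then the sharp Mertens relation holds if and only if the PNT holds and the Euler constant exists. In that case $c=-\gamma_N/a$.
\end{theorem}

Clearly \eqref{L1} implies \eqref{doubling}, and Example \ref{exstrict} shows that the improvement is strict. One would like to delete \eqref{doubling} altogether. Call a system \emph{regular} if it satisfies the PNT and \eqref{littleo} with $a>0$, and has an Euler constant. Does every regular system satisfy \eqref{SM}? The counterexamples in \cite{dv} are not regular. We shall see that the answer is negative, and we can identify the missing hypothesis.

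A \emph{kernel} will be a real function $K\in\mathcal S(\R)$ with integral $1$. Set $T(y)=e^{-y}N(e^y)$, let $\ast$ denote additive convolution, and consider the following averaged form of \eqref{doubling}:
\begin{equation}\label{V}
T\ast K\ \text{ has bounded variation on $\R$ for some kernel } K. \tag{V}
\end{equation}

\begin{theorem}\label{th2}
Let $(N,\Pi)$ be a regular system.
\begin{itemize}
\item[(i)] If \eqref{V} holds, then the sharp Mertens relation holds for every regular system $(\tilde N,\tilde\Pi)$ with $\int_1^\infty x^{-1}|\dd\tilde\Pi-\dd\Pi|<\infty$.
\item[(ii)] If \eqref{V} fails, then for each $\varepsilon>0$ there is a regular system $(\tilde N,\tilde\Pi)$ with $\int_1^\infty x^{-1}|\dd\tilde\Pi-\dd\Pi|<\varepsilon$ for which $\tilde\psi_1(x)-\log x$ is unbounded. It can be taken discrete if $(N,\Pi)$ is discrete.
\end{itemize}
\end{theorem}

Thus any hypothesis that yields \eqref{SM} for regular systems, and that survives the addition and deletion of primes with convergent reciprocal sum, must imply \eqref{V}.

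Next we ask what follows from the sizes of the remainders alone. A \emph{rate} is a positive non-increasing function $\eta$ on $[0,\infty)$ with $\eta(y)\to0$ and $\eta(y)\ll\eta(2y)$. Note that $\eta(y)\gg(1+y)^{-A}$ for some $A$.

\begin{theorem}\label{th3}
Let $\eta$ and $\omega$ be rates and put
\[
\Theta(y)=\eta(y)\int_0^y\frac{\omega(u)}{1+u}\,\dd u .
\]
Consider the systems that have an Euler constant and satisfy, for some $a>0$,
\begin{equation}\label{rates}
\psi(x)=x+O\big(x\,\eta(\log x)\big),\qquad N(x)=ax+O\left(\frac{x\,\omega(\log x)}{\log x}\right).
\end{equation}
\begin{itemize}
\item[(i)] All of them satisfy $\psi_1(x)=\log x-\gamma_N/a+o(1)+O(\Theta(\log x))$.
\item[(ii)] If $\Theta(y)\not\to0$, there is a discrete one such that, for every $c\in\R$,
\[
\psi_1(x)=\log x+c+\Omega\big(1+\Theta(\log x)\big).
\]
\end{itemize}
In particular, they all satisfy the sharp Mertens relation if and only if $\Theta(y)\to0$.
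\end{theorem}

The case $\int_1^\infty\omega(u)\,\dd u/u<\infty$ corresponds to the theorem of Diamond and Zhang \cite{dz2012}. In the divergent case we obtain:

\begin{corollary}\label{cor1} For regular systems:
\begin{itemize}
\item[(i)] The estimate $\psi(x)=x+O(x/\log\log x)$ implies \eqref{SM}. The remainder $O(x\,\eta(\log x))$ does not, for any rate $\eta$ with $\limsup\eta(y)\log y=\infty$.
\item[(ii)] One always has $\psi_1(x)=\log x+o(\log\log x)$. The error cannot be improved to $O(f(\log x)\log\log x)$ for any fixed positive $f$ tending to $0$.
\item[(iii)] If $\omega$ is a rate with $\int_1^\infty\omega(u)\,\dd u/u=\infty$, the second estimate in \eqref{rates} does not even imply $\psi_1(x)=\log x+O(1)$.
\end{itemize}
\end{corollary}
\begin{proof}
Every function $0\le f\le1$ tending to $0$ is dominated by a rate, namely $(1+y)^{-1}(1+\int_0^y\sup_{v\ge u}f(v)\,\dd u)$. So each regular system satisfies \eqref{rates} for some rates. Since $\Theta(y)=o(\eta(y)\log y)$, the positive assertions follow. For the negative ones, note that $\Theta(y)\ge\eta(y)\omega(y)\log y$. In (i), take $\omega(y_k)\gg(\eta(y_k)\log y_k)^{-1}$ along a sequence on which the right side tends to $0$. In (ii), take $\eta=\omega\gg f^{1/3}$. In (iii), take $\eta(y)\gg(\int_1^y\omega(u)\,\dd u/u)^{-1/2}$ for large $y$.
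\end{proof}

The second theorem of \cite{dv} concerns the \emph{Landau relations}
\begin{equation}\label{landau}
M(x)=o(x)\qquad\text{and}\qquad m(x)=\int_{1^-}^x\frac{\dd M(u)}{u}=o(1),
\end{equation}
where $\dd M$ is the multiplicative convolution inverse of $\dd N$. It states that they are equivalent under \eqref{L1}; see \cite{ddv,dvL1} for related criteria. Here no asymptotic formula for $N$ is needed at all.

\begin{theorem}\label{th4}
Suppose that
\begin{equation}\label{beta}
N(x)\ll x\qquad\text{and}\qquad\int_{1^-}^x\frac{\dd N(u)}{u}\gg\log^\beta x
\end{equation}
for some $\beta>1/2$. Then the two relations \eqref{landau} are equivalent. For $\beta=1/2$ there is a (non-discrete) counterexample.
\end{theorem}

In particular, the equivalence holds under \eqref{littleo}, which answers the question in \cite[Remark 3]{dv}.

Section \ref{sectools} contains preliminary material. In Section \ref{secmertens} we prove a general form of Theorem \ref{th1}, together with Theorem \ref{th2} and Theorem \ref{th3}(i). Section \ref{seclandau} treats the Landau relations. The examples required for Theorems \ref{th3} and \ref{th4} are constructed in Section \ref{secex}.

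\section{Convolution tools}\label{sectools}

We work in the variable $y=\log x$. Functions and measures attached to a number system vanish on $(-\infty,0)$. We write $H$ for the Heaviside function, $\delta$ for the Dirac measure at $0$, $\ex$ for the exponential with respect to $\ast$, and $\mathcal L$ for the Laplace transform. The Fourier transform is $\hat f(t)=\int e^{-ity}f(y)\,\dd y$, and $\mathcal D$ stands for compactly supported smooth functions.

Let $\nu$ be the image of $x^{-1}\dd\Pi(x)$ under the logarithm, and put
\[
S(y)=\int_{1^-}^{e^y}\frac{\dd N(u)}{u},\qquad P(y)=e^{-y}\psi(e^y),\qquad E=T-aH.
\]
Then $\dd S=\ex(\nu)$, and integration by parts gives
\begin{equation}\label{parts}
S(y)=T(y)+\int_0^yT(u)\,\dd u,\qquad \psi_1(e^y)=P(y)+\int_0^yP(u)\,\dd u .
\end{equation}
If $T$ is bounded, then $\dd S$ and $|\dd T|$ therefore have uniformly bounded mass on unit intervals.

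The system $N_0(x)=x$, $x\geq1$, has $\dd\Pi_0=(1-x^{-1})\,\dd x/\log x$, so that $\nu_0=(1-e^{-y})\,\dd y/y$ and $\ex(\nu_0)=\delta+H\,\dd y$. By \eqref{parts}, every system satisfies $\dd S=\dd T\ast\ex(\nu_0)$, that is,
\begin{equation}\label{dT}
\dd T=\ex(\nu-\nu_0).
\end{equation}
For $y\ge0$ define
\begin{align*}
R(y)&=\int_0^yu\,\dd(\nu-\nu_0)(u)=\psi_1(e^y)-y+1-e^{-y},\\
G(y)&=\int_0^yu\,\dd T(u)=yE(y)-\int_0^yE(u)\,\dd u .
\end{align*}
Relation \eqref{SM} says that $R(y)\to c+1$. Multiplication by $y$ is a derivation for $\ast$, so \eqref{dT} gives $y\,\dd T=\dd T\ast\dd R$. This is Chebyshev's identity, which we use in the form
\begin{equation}\label{cheb}
G=T\ast\dd R=R\ast\dd T.
\end{equation}
The next two lemmas express our hypotheses in terms of $R$ and $G$.

\begin{lemma}\label{lemPNT}
The PNT holds if and only if $R(y+h)-R(y)\to0$ as $y\to\infty$ for each $h$. In that case the convergence is locally uniform in $h$, we have
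\begin{equation}\label{incr}
|R(y+h)-R(y)|\ll1+|h|,\qquad y,h\in\R,
\end{equation}
and $(R\ast\varphi)(y)=\hat\varphi(0)R(y)+o(1)$ for every $\varphi\in\mathcal S(\R)$.
\end{lemma}
\begin{proof}
If $P(y)\to1$, the locally uniform convergence follows from \eqref{parts}. Suppose that the increments of $R$ tend to $0$. Then \eqref{incr} holds because $\psi_1$ is non-decreasing. Dominated convergence gives the assertion on $R\ast\varphi$, and also
\[
P(y)=\int_0^\infty\big(\psi_1(e^y)-\psi_1(e^{y-h})\big)e^{-h}\,\dd h\to\int_0^\infty he^{-h}\,\dd h=1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemG}
Let $N(x)\sim ax$. Then $G$ has a finite limit at $\infty$ if and only if $E(y)=o(1/y)$ and the Euler constant exists. For a kernel $K$, the function $G\ast K$ has a finite limit at $\infty$ if and only if $(E\ast K)(y)=o(1/y)$ and the Euler constant exists. The limit is $a-\gamma_N$ in both cases.
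\end{lemma}
\begin{proof}
Put $\tau(y)=\int_0^yE(u)\,\dd u$. By \eqref{parts}, relation \eqref{euler} means $\tau(y)\to\gamma_N-a$. Since $G=y\tau'-\tau$, the conditions are sufficient. Conversely, let $G(y)\to g$. We have $(\tau/y)'=G/y^2$ and $\tau(y)/y\to0$. Hence $\tau(y)=-y\int_y^\infty G(u)u^{-2}\dd u\to-g$, and $yE=G+\tau\to0$.

The same argument applies to $\tau_K=\tau\ast K$. Indeed $\tau_K'=E\ast K$, while $E(y)\to0$ gives $\tau_K=\tau+o(1)$ and
\[
G\ast K=y\tau_K'-\tau_K-E\ast(yK)=y\tau_K'-\tau_K+o(1).\qedhere
\]
\end{proof}

Finally, we translate \eqref{V} into a property of the zeta function. Let $T$ be bounded. Then $\widehat{\dd T}$ is the distributional boundary value on the imaginary axis of
\[
Z(s)=\mathcal L\{\dd T;s\}=\frac{s\,\zeta(s+1)}{s+1}.
\]
Write $f\in A_{loc}(0)$ if $f$ coincides near $0$ with the Fourier transform of an $L^1$ function. The Fourier transform of $(T\ast K)'$ is $\hat K\cdot\widehat{\dd T}$, where $\hat K$ is smooth and $\hat K(0)=1$. Kernels can be chosen with $\hat K$ of arbitrarily small support, so
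\begin{equation}\label{Aloc}
\eqref{V}\quad\Longleftrightarrow\quad\widehat{\dd T}\in A_{loc}(0).
\end{equation}
This boundary property of $(s-1)\zeta(s)$ occurs as a consequence of \eqref{L1} in analytic proofs of Chebyshev bounds; see \cite[Chap.~11]{dzbook} and \cite{tv}. We will use Wiener's division lemma \cite[Thm.~II.7.3]{korevaar}: if $f\in A_{loc}(0)$ and $f(0)\ne0$, then $1/f\in A_{loc}(0)$.

\section{The PNT and the sharp Mertens relation}\label{secmertens}

The general form of Theorem \ref{th1} does not assume \eqref{littleo}. An average version of that estimate becomes part of the characterization.

\begin{theorem}\label{th5}
Suppose that $N(x)\sim ax$ with $a>0$ and that \eqref{V} holds. Then the sharp Mertens relation holds if and only if the PNT holds, the Euler constant exists, and
\begin{equation}\label{avo}
(E\ast K)(y)=o(1/y)\quad\text{for some kernel }K.
\end{equation}
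In that case $c=-\gamma_N/a$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemPNT}, the PNT holds on both sides of the equivalence. Let $K$ be a kernel as in \eqref{V} and put $v=(T\ast K)'$. Then $v\in L^1(\R)$ and $\int v=a$. Both $v$ and $T\ast K$ decrease rapidly at $-\infty$, and $|\dd R|$ has bounded mass on unit intervals. So \eqref{cheb}, Fubini's theorem and integration by parts give
\begin{equation}\label{mercer}
G\ast K=(T\ast K)\ast\dd R=v\ast R.
\end{equation}
If $R(y)\to c+1$, then $(G\ast K)(y)\to a(c+1)$. Lemma \ref{lemG} yields \eqref{avo}, the existence of $\gamma_N$, and $c=-\gamma_N/a$.

For the converse, let $K$ be the convolution of the kernels from \eqref{V} and \eqref{avo}. It still satisfies \eqref{V}, and $(G\ast K)(y)\to g=a-\gamma_N$ by Lemma \ref{lemG}. Choose $\varphi\in\mathcal D(\R)$ with $\int\varphi=a$ such that $f=v-\varphi$ has $\|f\|_1\le a/2$. By \eqref{mercer} and Lemma \ref{lemPNT},
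\begin{equation}\label{mercer2}
aR(y)+(R\ast f)(y)=g+o(1).
\end{equation}
Since $\int_{-\infty}^0|uf(u)|\,\dd u<\infty$, the bound \eqref{incr} gives
\[
|(R\ast f)(y)|\le\frac a2\sup_{u\le y}|R(u)|+O(1).
\]
Inserting this in \eqref{mercer2} and taking suprema over $y\le Y$, we find that $R$ is bounded. As $\int f=0$, we may now replace $R\ast f$ by $(R-g/a)\ast f$ in \eqref{mercer2}. This gives
\[
\limsup_{y\to\infty}|R(y)-g/a|\le\frac12\limsup_{y\to\infty}|R(y)-g/a|,
\]
and so $R(y)\to g/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
With $h=\log2$, condition \eqref{doubling} says that $T-T(\cdot-h)\in L^1(\R)$. Let $\varphi$ be a kernel and let $K=h^{-1}\chi_{[0,h]}\ast\varphi$. Then $(T\ast K)'=h^{-1}(T-T(\cdot-h))\ast\varphi$ is integrable, so \eqref{V} holds. Since \eqref{littleo} implies \eqref{avo}, Theorem \ref{th5} applies.
\end{proof}

We turn to Theorem \ref{th2}. When \eqref{V} fails, there are large perturbations of $R$ that have little effect on the PNT or on $G$.

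\begin{lemma}\label{lemdual}
Suppose that \eqref{littleo} holds and \eqref{V} fails. For every $\varepsilon>0$ there is a real $\rho\in\mathcal D(\R)$ with
\[
\|\rho\|_\infty\ge1/\varepsilon\qquad\text{and}\qquad\|T\ast\rho'\|_\infty+\|\rho'\|_\infty\le\varepsilon.
\]
\end{lemma}
\begin{proof}
Otherwise, by homogeneity, $|\rho(0)|\le\varepsilon^{-2}(\|T\ast\rho'\|_\infty+\|\rho'\|_\infty)$ for all real $\rho\in\mathcal D(\R)$. Both $\rho'$ and $T\ast\rho'=a\rho+E\ast\rho'$ belong to $C_0(\R)$. By the Hahn--Banach and Riesz theorems, there are finite measures $\mu_1,\mu_2$ on $\R$ such that the identity
\[
\rho=(T\ast\rho')\ast\mu_1+\rho'\ast\mu_2
\]
holds at the point $0$ for all such $\rho$. By translation it holds at every point. Now $E\in L^2(\R)$ by \eqref{littleo}, and $\hat\rho\neq0$ almost everywhere if $\rho\ne0$. Taking Fourier transforms, we get
\[
1=\big(a+it\hat E(t)\big)\hat\mu_1(t)+it\hat\mu_2(t)\qquad\text{almost everywhere.}
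\]
If $\hat\mu_1(0)=0$, then $|t\hat E(t)|\ge1$ almost everywhere near $0$, contrary to $\hat E\in L^2(\R)$. So $\hat\mu_1(0)\ne0$, and Wiener's lemma shows that $\widehat{\dd T}=a+it\hat E$ belongs to $A_{loc}(0)$. By \eqref{Aloc}, this contradicts the failure of \eqref{V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that $\tilde\nu=\nu+\kappa$, where $\kappa$ is a finite signed measure. Then $\ex(\kappa)$ is finite and has positive total mass. By \eqref{dT} and \eqref{cheb},
\begin{equation}\label{pert}
\tilde T=\ex(\kappa)\ast T,\qquad\tilde G=\ex(\kappa)\ast\big(G+T\ast(y\kappa)\big).
\end{equation}
The first formula shows that positive density and \eqref{V} pass from $N$ to $\tilde N$. Thus (i) follows from Theorem \ref{th5}.

In (ii) we may assume that $R$ is bounded, since otherwise the given system will do. By Lemma \ref{lemdual} and translation, there are $\rho_k\in\mathcal D(0,L_k)$, $k\ge1$, with
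\[
\|\rho_k\|_\infty\ge2^k,\qquad\|T\ast\rho_k'\|_\infty+\|\rho_k'\|_\infty\le2^{-k}.
\]
For a large number $X_k$, put $\kappa_k=\rho_k'(y-X_k)\,\nu$ and
\begin{equation}\label{Delta}
\Delta_k(y)=\int_0^yu\,\dd\kappa_k(u)-\rho_k(y-X_k).
\end{equation}
Fix $k$ and let $X_k\to\infty$. By the PNT, $\|\kappa_k\|\le\nu([X_k,X_k+L_k])\to0$. Since
\[
\Delta_k(y)=\int_0^y\rho_k'(u-X_k)\big(\dd R(u)-e^{-u}\dd u\big),
\]
integration by parts and Lemma \ref{lemPNT} give $\|\Delta_k\|_\infty\to0$. The function $\Delta_k$ vanishes to the left of $[X_k,X_k+L_k]$ and is constant to its right. Therefore
\[
\|T\ast\dd\Delta_k\|_\infty=\|\Delta_k\ast\dd T\|_\infty\le\|\Delta_k\|_\infty\Big(\|T\|_\infty+\sup_y|\dd T|([y,y+L_k])\Big)\to0.
\]
We can thus choose $X_k\to\infty$ so that the intervals $[X_k,X_k+L_k]$ are disjoint and
\[
\|\kappa_k\|\le2^{-k-1}\varepsilon,\qquad\|\Delta_k\|_\infty+\|T\ast\dd\Delta_k\|_\infty\le2^{-k}.
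\]

Let $\kappa=\sum_k\kappa_k$. The measure $\tilde\nu=\nu+\kappa$ is non-negative because $|\rho_k'|\le1$. We have
\[
\tilde R(y)=R(y)+\sum_k\rho_k(y-X_k)+\sum_k\Delta_k(y),
\]
and the last sum has a finite limit at $\infty$. So $\tilde R$ is unbounded, while the new system satisfies the PNT by Lemma \ref{lemPNT}. Furthermore, each function
\[
T\ast(y\kappa_k)=(T\ast\rho_k')(\cdot-X_k)+T\ast\dd\Delta_k
\]
is bounded by $2^{1-k}$ and has a limit at $\infty$. Hence $T\ast(y\kappa)$ is bounded and has a limit. By \eqref{pert} the same is true of $\tilde G$, and Lemma \ref{lemG} shows that the new system is regular.

For a discrete system we modify $\kappa_k$. List the primes $q_1\le q_2\le\cdots$ with $\log q_j\in[X_k,X_k+L_k]$, and put
\[
s_j=\sum_{i\le j}\rho_k'(\log q_i-X_k),\qquad e_j=\lfloor s_j\rfloor-\lfloor s_{j-1}\rfloor\in\{-1,0,1\}.
\]
Delete $q_j$ if $e_j=-1$, and add another copy of it if $e_j=1$. Let $\kappa_k$ consist of the masses $e_j/q_j$ at the points $\log q_j$. Denote by $\nu'$ the part of $\nu$ coming from higher prime powers, so that $\int y\,\dd\nu'<\infty$. By partial summation, the function \eqref{Delta} changes by $O(X_ke^{-X_k}+\int_{X_k}^\infty y\,\dd\nu')$. The above choice of the $X_k$ is thus still possible. Now $\tilde\nu=\nu+\sum_{k\ge1}\kappa_k+\kappa_0$, where $|\kappa_0|\le\chi_{[X_1,\infty)}\nu'$. We have $\|\kappa_0\|<\varepsilon/2$ for large $X_1$. As $y\kappa_0$ is a finite measure, it adds only bounded convergent terms to $\tilde R$ and $T\ast(y\kappa)$. The rest of the argument is unchanged.
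\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}(i)]
Set
\begin{equation}\label{DI}
D(y)=\frac{\omega(y)}{1+y},\qquad I(y)=\int_0^yD(u)\,\dd u,
\end{equation}
so that $E\ll D$ and $\Theta=\eta I$. Take a kernel $\varphi\in\mathcal D(0,1)$. By \eqref{parts} and \eqref{rates}, $R(y-h)-R(y)\ll\eta(y)$ for $0\le h\le1$, whence $R\ast\varphi'\ll\eta$. From \eqref{cheb},
\[
G\ast\varphi=aR\ast\varphi+E\ast(R\ast\varphi').
\]
The left side tends to $a-\gamma_N$, and $R\ast\varphi=R+o(1)$. The last term is
\[
\ll\eta(y/2)I(y)+D(y/2)\int_0^y\eta(u)\,\dd u\ll\Theta(y)+o(1).\qedhere
\]
\end{proof}

\begin{remark}\label{rem1} We add three comments on the hypotheses.
\begin{itemize}
\item[(i)] Theorem \ref{th5} contains the convolution version \cite[Thm.~5]{dv} of the Debruyne--Vindas theorem. The hypotheses of that result include the PNT. As shown in its proof, they imply that $T$ is bounded and that $E\ast K\in L^1(\R)$ and \eqref{avo} hold for a kernel $K$ in our sense. So $\hat E\in A_{loc}(0)$, and \eqref{Aloc} gives \eqref{V}. Moreover $\int_0^yE=\int_{-\infty}^yE\ast K+O(1)=O(1)$. The identity $\int_1^x\log u\,\dd N(u)=\int_{1^-}^x\psi(x/u)\,\dd N(u)$ then yields
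\[
yT(y)+O(1)=(P\ast\dd S)(y)=S(y)+o(y)=ay+o(y).
\]
Hence $N(x)\sim ax$, and $\int_0^yE=\int_{-\infty}^yE\ast K+o(1)$ converges.
\item[(ii)] Theorem \ref{th5} also applies under Diamond's condition
\[
\int_2^\infty\Big|\Pi(x)-\frac{x}{\log x}\Big|\frac{\dd x}{x^2}<\infty .
\]
It implies $N(x)\sim ax$ with $a>0$ by \cite{diamond77}. It also shows that $\log Z(s)=(s+1)\int_1^\infty(\Pi-\Pi_0)(x)x^{-s-2}\dd x$ extends continuously to $\Re e\,s=0$, with boundary values in $A_{loc}(0)$. The same then holds for $Z$, which is \eqref{V}.
\item[(iii)] Relations \eqref{SM} and \eqref{littleo} imply the existence of $\gamma_N$ even without \eqref{V}. As $\sigma\to0^+$ we have $Z(\sigma)\to a$ and $-Z'(\sigma)/Z(\sigma)=\mathcal L\{\dd R;\sigma\}\to c+1$. Thus $\mathcal L\{E;\sigma\}=(Z(\sigma)-a)/\sigma\to-a(c+1)$. Since $E(y)=o(1/y)$, Tauber's theorem shows that $\int_0^\infty E$ converges.
\end{itemize}
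\end{remark}

\section{The Landau relations}\label{seclandau}

Put $\mm(y)=m(e^y)$ and $Q(y)=e^{-y}M(e^y)$. Then $\dd\mm=\ex(-\nu)$, and integration by parts gives
\begin{equation}\label{mQ}
\mm(y)=Q(y)+\int_0^yQ(u)\,\dd u,\qquad Q(y)=\mm(y)-\int_0^y\mm(u)e^{u-y}\,\dd u.
\end{equation}
The second formula shows that $m(x)=o(1)$ always implies $M(x)=o(x)$. For the converse we separate small and large primes, in the spirit of Daboussi's proof of the PNT \cite{daboussi}. The cut will depend on the frequency band under consideration.

\begin{proof}[Proof of Theorem \ref{th4} for $\beta>1/2$]
Let $K$ be a kernel with $\hat K\in\mathcal D(-1,1)$ and put $K_L(y)=L^{-1}K(y/L)$. If $M(x)=o(x)$, the first formula in \eqref{mQ} gives $\mm(y)-(\mm\ast K_L)(y)\to0$ for each fixed $L$. It therefore suffices to deduce from \eqref{beta} that
\begin{equation}\label{lowfreq}
\|\mm\ast K_{2^j}\|_\infty\to0,\qquad j\to\infty.
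\end{equation}
Define $\phi$ by $\hat\phi(t)=(\hat K(t)-\hat K(2t))/(it)\in\mathcal D(-1,1)$, so that
\[
\mm\ast K_L-\mm\ast K_{2L}=\phi(\cdot/L)\ast\ex(-\nu).
\]
Let $L\ge4$ and $\varepsilon=(\log L)/L$. Write $\nu=\nu_1+\nu_2$ with $\nu_1=e^{-\varepsilon y}\nu$. Then $\ex(\nu_1)=e^{-\varepsilon y}\dd S$, and \eqref{beta} gives
\begin{equation}\label{small}
\zeta(1+\varepsilon)\ge\ex(\nu_1)([0,L])\ge e^{-1}S(1/\varepsilon)\gg\varepsilon^{-\beta}.
\end{equation}

We first treat $\nu_1$. For $j=1,2$, the bound $N(x)\ll x$ yields
\[
\int y^j\,\dd\nu_1\ll\varepsilon^{-j}\log\zeta(1+\varepsilon/2)\ll\varepsilon^{-j}\log L\le L^j.
\]
The function $\Phi=e^{-\hat\nu_1}$ has $\Phi(0)=1/\zeta(1+\varepsilon)$. Hence $\Phi^{(j)}(t)\ll\varepsilon^\beta L^j$ for $|t|\le1/L$ and $j=0,1,2$. Integrating by parts twice, we obtain
\begin{equation}\label{q}
\big(\phi(\cdot/L)\ast\ex(-\nu_1)\big)(y)=\frac1{2\pi}\int_{-1}^1\hat\phi(t)\Phi(t/L)e^{ity/L}\,\dd t\ll\frac{\varepsilon^\beta}{(1+|y|/L)^{2}}.
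\end{equation}

For $\nu_2$ we use positivity. Since $\ex(\nu_1)\ast\ex(\nu_2)=\dd S$,
\[
\ex(\nu_1)([0,L])\cdot\ex(\nu_2)([y,y+L])\le\dd S([y,y+2L])\ll L.
\]
By \eqref{small}, the measure $|\ex(-\nu_2)|\le\ex(\nu_2)$ has mass $O(L\varepsilon^\beta)$ on each interval of length $L$. Together with \eqref{q}, this gives
\[
\|\mm\ast K_L-\mm\ast K_{2L}\|_\infty\ll L\varepsilon^{2\beta}=L^{1-2\beta}\log^{2\beta}L.
\]
The right side is summable over $L=2^j$, so the functions $\mm\ast K_{2^j}$ converge uniformly. The Fourier transform of their limit is supported in $\{0\}$, and the limit is thus a polynomial. It tends to $0$ at $-\infty$, as every $\mm\ast K_L$ does. It therefore vanishes, and \eqref{lowfreq} follows.
\end{proof}

\section{Examples}\label{secex}

Our first three examples start from a continuous system of the form
\begin{equation}\label{template}
\nu=\nu_0+\frac{r(y)}{y}\,\dd y,\qquad|r|\le\frac12,\qquad r=0\text{ on }[0,1].
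\end{equation}
For such a system $R'=r$, the function $T$ is locally absolutely continuous on $[0,\infty)$, and $0\le\dd\Pi\le2\,\dd\Pi_0$. If $r\ll\eta$ for a rate $\eta$, then $\psi(x)=x+O(x\,\eta(\log x))$.

We pass to a discrete system $(\tilde N,\tilde\Pi)$ by Diamond's procedure \cite{diamond70}, taking $p_k=\Pi^{-1}(k)$ as primes. Then $\tilde\Pi-\Pi=O(\sqrt x)$. In particular $\tilde\psi-\psi\ll\sqrt x\log x$, and $\tilde\psi_1-\psi_1$ has a finite limit. The integers are controlled by the following lemma, in which $E'$ denotes the derivative of $E$ on $(0,\infty)$.

\begin{lemma}\label{lemdisc}
Suppose that the system \eqref{template} has $N(x)\sim ax$, $a>0$. There is a function $b$ on $[0,\infty)$, with $\int b>0$ and $b(y)\ll_A(1+y)^{-A}$ for all $A$, such that for $\tilde a=a\int b$ and $\tilde E=\tilde T-\tilde aH$ we have
\[
\tilde E=b\ast(E+E')+O_A\big((1+y)^{-A}\big).
\]
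\end{lemma}
\begin{proof}
Let $\star$ denote multiplicative convolution and put $\Delta=\tilde\Pi-\Pi$. The measure $\dd\Pi^\sharp=\dd\Pi_0+\frac12\dd\Delta$ is non-negative, and $\Pi^\sharp(x)=\operatorname{Li}(x)+O(\sqrt x)$. We use \cite[Thm.~3]{dvrem}: if a system, discrete or not, has $\Pi(x)=\operatorname{Li}(x)+O_A(x/\log^Ax)$ for all $A$, then $N(x)=a'x+O_A(x/\log^Ax)$ for all $A$ and some $a'>0$. Applied to $N^\sharp$, it shows that
\[
\dd C=\exp^\star(\tfrac12\dd\Delta)=\dd N^\sharp\star(\delta_1-\dd u/u)
\]
satisfies
\[
C(x)=N^\sharp(x)-\int_1^x\frac{N^\sharp(u)}{u}\,\dd u\ll_A\frac{x}{\log^A2x},\qquad\int_{1^-}^x\frac{|\dd C(u)|}{u}\ll\log2x.
\]
For $\dd B=\exp^\star(\dd\Delta)=\dd C\star\dd C$, the hyperbola method gives
\[
B(x)=2\int_{1^-}^{\sqrt x}C(x/u)\,\dd C(u)-C(\sqrt x)^2\ll_A\frac{x}{\log^A2x}.
\]
Put $b(y)=e^{-y}B(e^y)$. Letting $s\to1^+$ in the Mellin transform of $\dd B$, we get $\int b=\exp(\int_1^\infty\Delta(x)x^{-2}\dd x)>0$. Finally, $\dd\tilde N=\dd B\star\dd N$ means that $\tilde T=b\ast\dd S=b+b\ast(aH+E+E')$.
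\end{proof}

\begin{example}[Theorem \ref{th3}(ii)]\label{exmain}
We build the zeta function as an infinite product, a device familiar from Diamond, Montgomery and Vorhauer \cite{dmvo}. Our factors have the form
\[
\big(1-\mathcal L\{F;s-it\}\big)\big(1-\mathcal L\{F;s+it\}\big),
\]
where $F\ge0$ has mass less than $1$ and the frequencies $t$ tend to $0$. The integers only feel $F$ and its convolution square. The primes feel the solution of the renewal equation with kernel $F$, which is much larger.

\smallskip
\emph{Step 1: parameters.} We keep the notation \eqref{DI} and suppose that $\Theta(y)\not\to0$. Then $I(y)\to\infty$. The function $I$ is concave in the variable $\log(1+y)$, so $I(y^3)\le3I(y)$ and $I(y)\ll\log(1+y)$. There are arbitrarily large $X$ with
\[
\Theta(X^3)\gg1+\sup_{y\le X^3}\Theta(y).
\]
This is clear if $\Theta$ is bounded; otherwise, take points where $\Theta$ is at least half its supremum over a long initial interval. In Steps 1--3 we let $X\to\infty$ through such values, and implied constants depend only on $\eta$ and $\omega$. Put
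\[
t=\frac3{I(X)},\qquad\ell=\frac{2\pi}t,\qquad\theta=\eta(X^3).
\]
Then $t\to0$, $\theta\to0$, $\ell\ll\log X$, and
\begin{equation}\label{ratio}
\frac\theta t\ge\frac{\Theta(X^3)}9\gg1+\sup_{y\le X^3}\Theta(y).
\end{equation}
Let $F_0$ equal $tD((j+1)\ell)$ on each interval $[j\ell,(j+1)\ell)\subset[\ell^2,X]$, $j\in\mathbb N$, and $0$ elsewhere. Then $\int F_0\ge t(I(X)-I(\ell^2+2\ell))=3-o(1)$. For $0\le\lambda<1$ and large $X$, the function $F=\lambda F_0/\int F_0$ therefore satisfies
\[
0\le F\le tD,\qquad\int F=\lambda.
\]

\smallskip
\emph{Step 2: the primes of one block.} Define
\[
\alpha(y)=y\sum_{n\ge1}\frac{F^{\ast n}(y)}{n}=\sum_{n\ge0}\big((yF)\ast F^{\ast n}\big)(y).
\]
This function is non-negative, vanishes on $[0,\ell^2)$, and solves the renewal equation
\begin{equation}\label{renewal}
\alpha=yF+F\ast\alpha.
\end{equation}
It is a power series in $\lambda$ with uniformly bounded coefficients. So $\sup\alpha$ depends continuously on $\lambda\in[0,1)$, and it vanishes at $\lambda=0$. With $q=\int yF\,\dd y\ge\lambda$, we have
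\[
\sup\alpha\ge\frac1X\,\mathcal L\{\alpha;1/X\}=\frac{X^{-1}\int yFe^{-y/X}\dd y}{1-\int Fe^{-y/X}\dd y}\ge\frac{e^{-1}q}{X(1-\lambda)+q}.
\]
At $\lambda=1-1/X$ the right side is at least $1/(3e)$. For large $X$ we can thus fix $\lambda\le1-1/X$ so that
\[
\sup\alpha=\theta.
\]
By \eqref{renewal} and induction, $\alpha(y)\le\theta\lambda^j$ for $y>jX$. Hence $\alpha(y)\le3\theta e^{-y/X^2}$, and
\begin{equation}\label{alphabound}
\alpha(y)\le\eta(y)\quad(y\le X^3),\qquad\alpha(y)\le3\theta e^{-y^{1/3}}\quad(y\ge X^3).
\end{equation}

Since $\alpha\le\lambda\theta$ on $(X,\infty)$, there is $y_0\in[\ell^2,X]$ with $\alpha(y_0)\ge3\theta/4$. The first term of \eqref{renewal} is at most $t\omega(\ell^2)$, which is $o(\theta)$ by \eqref{ratio}. The total variation of $F$ is at most $2tD(\ell^2)$, so the second term has Lipschitz constant at most $2tD(\ell^2)\theta=o(\theta/\ell)$. It follows that $\alpha\ge\theta/2$ on $[y_0,y_0+2\ell]$. This interval contains a half-period $J$ on which $\cos ty\ge0$, and
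\begin{equation}\label{osc}
J\subset[\ell^2,X^3],\qquad\int_J2\alpha(y)\cos ty\,\dd y\ge\frac{2\theta}t.
\end{equation}

\smallskip
\emph{Step 3: the integers of one block.} Put $F_\pm(y)=e^{\pm ity}F(y)$. As $F_\pm^{\ast n}=e^{\pm ity}F^{\ast n}$, the logarithmic series gives
\begin{equation}\label{block}
\ex\left(-\frac{2\alpha(y)\cos ty}{y}\,\dd y\right)=(\delta-F_+)\ast(\delta-F_-)=\delta+W'',
\end{equation}
where
\[
W=g\ast\bar g-\frac{2F(y)(1-\cos ty)}{t^2},\qquad g(y)=F(y)\frac{e^{ity}-1}{it}.
\]
For the last equality in \eqref{block}, note that $F$ is a step function with jumps only at multiples of $\ell$. There $e^{ity}-1$ vanishes and $1-\cos ty$ vanishes doubly. So $g'=F_+$ and $W''=F_+\ast F_--2F\cos ty$.

The function $W$ is real, is supported in $[\ell^2,2X]$, and has a Lipschitz derivative. Since $|g|\le2F/t$ and $(F\ast F)(y)\le2tD(y/2)\ll tD(y)$, we have
\begin{equation}\label{Wbound}
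W^{(j)}(y)\ll t^{j-1}D(y),\qquad j=0,1,2.
\end{equation}

\smallskip
\emph{Step 4: assembling the blocks.} We choose $X_1<X_2<\cdots$ inductively, and give the index $k$ to the objects attached to $X_k$. Set $U_0=0$ and
\[
U_k=U_{k-1}+W_k+U_{k-1}\ast W_k'',
\]
so that $\delta+U_k''$ is the convolution product of the first $k$ measures \eqref{block}. Take $X_k$ so large that $\theta_k\le2^{-k-2}$, that $\ell_k^2>X_{k-1}^3$ (with $X_0=1$), that $\operatorname{supp}U_{k-1}\subset[0,\ell_k^2)$, and that $t_k\|U_{k-1}^{(j)}\|_1\le1$ for $j=0,1,2$. By \eqref{Wbound},
\[
(U_{k-1}^{(j)}\ast W_k'')(y)\ll D(y/2)\ll D(y),\qquad j=0,1,2,
\]
uniformly in $k$. The differences $U_k-U_{k-1}$ are supported in the disjoint intervals $[\ell_k^2,\ell_{k+1}^2)$, on which $D/t_k\ll t_k$. Therefore $U=\lim U_k$ satisfies
\begin{equation}\label{Ubound}
U(y)\to0,\qquad U'\ll D,\qquad U''\ll D.
\end{equation}

Now let $r(y)=-2\sum_k\alpha_k(y)\cos t_ky$. We have $|r|\le2\sum\theta_k\le1/2$, so \eqref{template} defines a system. The intervals $[\ell_k^2,X_k^3]$ are disjoint, and \eqref{alphabound} gives $r\ll\eta$. By \eqref{dT}, $\dd T=\delta+U''$, that is, $a=1$ and $E=U'$. For the associated discrete system, Lemma \ref{lemdisc} and \eqref{Ubound} give $\tilde E\ll D$. They also show that $\int_0^y\tilde E$ converges, since it differs from $b\ast(U+U')$ by a convergent function. The discrete system thus satisfies \eqref{rates} and has an Euler constant.

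It remains to examine $\psi_1$. On $J_k$ the later blocks vanish, and by \eqref{alphabound} the earlier ones contribute $o(1)$ to $\int_{J_k}r$. By \eqref{osc}, the values of $R$ at the ends of $J_k$ differ by at least $2\theta_k/t_k-o(1)$. In view of \eqref{ratio}, $R(y)-c=\Omega(1+\Theta(y))$ for every $c$. Since $\tilde\psi_1-\psi_1$ converges, Theorem \ref{th3}(ii) is proved.
\end{example}

\begin{example}\label{exstrict}
We give a discrete system covered by Theorem \ref{th1} but not by \cite[Thm.~5]{dv}. Let
\[
E(y)=\varepsilon\,\frac{\sin\log y}{y\log y}\quad(y\ge e^\pi),\qquad E(y)=0\quad(y<e^\pi).
\]
On functions supported in $[0,\infty)$, the norm $\|f\|=\sup(1+y)^2|f(y)|$ satisfies $\|f_1\ast f_2\|\le8\|f_1\|\|f_2\|$. We have $\|E'\|\ll\varepsilon$. So for small $\varepsilon>0$ the function
\[
r(y)=y\sum_{n\ge1}\frac{(-1)^{n-1}}{n}(E')^{\ast n}(y)
\]
is $O(\varepsilon/y)$, and it defines a system \eqref{template} with $T=H+E$. By Lemma \ref{lemdisc}, $\tilde E=\tilde aE+O(y^{-2})$. The discrete system is therefore regular and satisfies \eqref{doubling}. On the other hand, $\tilde E\ast K=\tilde aE+O(y^{-2})$ is not integrable for any kernel $K$; compare Remark \ref{rem1}(i).
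\end{example}

\begin{example}\label{exbigO}
Theorem \ref{th3} leaves out remainders for $N$ of order $x/\log x$ or larger. In that range, the condition $\Theta\to0$ has to be replaced by $\eta(y)\ll1/y$.

Indeed, the existence of $\gamma_N$ alone gives $\zeta(1+\sigma)=a/\sigma+\gamma_N+o(1)$ and $\zeta'(1+\sigma)=-a/\sigma^2+o(1/\sigma)$ as $\sigma\to0^+$. Hence $\mathcal L\{P-H;\sigma\}\to-1-\gamma_N/a$. If $P(y)-1\ll1/y$, Littlewood's Tauberian theorem \cite[Chap.~I]{korevaar} shows that $\int_0^\infty(P-1)$ converges, and \eqref{SM} follows from \eqref{parts}.

Suppose instead that $\eta$ is a rate with $y\eta(y)$ unbounded. Choose $X_k$ with $2^k/X_k\le\eta(X_k)\le1$ and $X_{k+1}>2X_k$. Take a real non-zero $\rho\in\mathcal D(0,1)$ with $|\rho'|\le1/2$, and put
\[
R(y)=\sum_k\rho\big(\eta(X_k)(y-X_k)\big),\qquad r=R'.
\]
Then $R$ has no limit, $r\ll\eta$, and both $r/y$ and $R/y$ are integrable. For the system \eqref{template}, $\dd T$ is thus a finite measure with total mass $a>0$. By \eqref{cheb}, $G$ and $G'$ are bounded, and $G/y$ and $G'/y$ are integrable. Hence $E'=G'/y$ and $E(y)=G(y)/y-\int_y^\infty G(u)u^{-2}\dd u$ are integrable and $O(1/y)$. Lemma \ref{lemdisc} now gives a discrete system with $\tilde\psi(x)=x+O(x\,\eta(\log x))$ and $\tilde N(x)=\tilde ax+O(x/\log x)$ that satisfies \eqref{L1}, but not \eqref{SM}.
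\end{example}

\begin{example}[Theorem \ref{th4}, $\beta=1/2$]\label{exlandau}
For $\nu=\nu_0/2$, both $T$ and $\mm$ have Laplace transform $(s(s+1))^{-1/2}$, so that
\[
T(y)=\mm(y)=\frac1\pi\int_0^1\frac{e^{-yu}}{\sqrt{u(1-u)}}\,\dd u\sim\frac1{\sqrt{\pi y}}.
\]
Call $\nu$ \emph{balanced} if $\nu-\nu_0/2$ has compact support, total mass $0$, and a non-negative distribution function. The measures $\ex(\pm(\nu-\nu_0/2))$ then have total mass $1$ and exponentially small tails. So $T$ and $\mm$ are still bounded and asymptotic to $(\pi y)^{-1/2}$, and $Q(y)=o(y^{-1/2})$ by \eqref{mQ}. Also $\nu^{\ast n}([0,y])\ge(\nu_0/2)^{\ast n}([0,y])$ by induction, whence $S(y)\gg y^{1/2}$ with an absolute constant.

Let $\nu$ be balanced and $0<\varepsilon<1/2$. We claim that for every large $X$ there is a balanced measure, equal to $\nu$ on $[0,X)$, whose functions satisfy
\begin{equation}\label{claim}
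\sup_{y\ge X}T(y)<2,\qquad\sup_{y\ge X}|Q(y)|<\varepsilon,\qquad\sup_{y\ge X}|\mm(y)|>\frac12.
\end{equation}

Put $v=L^{-1}\chi_{[0,L]}$. For large $L$ we have $T\ast v\gg L^{1/2}v(\cdot-L)$, and so $\|v^{\ast j}\|_\infty\ll L^{-1/2}\|T\ast v^{\ast j}\|_\infty$ uniformly in $j\ge1$. Each of $|Q|$ and $|T-\mm|$ is at most $\varepsilon T/4$ plus an integrable function. We can therefore fix $L$ so that
\[
\|f\ast v^{\ast j}\|_\infty\le\frac\varepsilon2\|T\ast v^{\ast j}\|_\infty\qquad\text{for }f\in\{Q,\,T-\mm\}\text{ and all }j\ge1.
\]
By continuity, there is $w>0$ with $\max_{j\ge1}(w^j/j!)\|T\ast v^{\ast j}\|_\infty=1$. Adding $w\,v(y-X)\,\dd y$ to $\nu$ changes $T$ by
\[
\sum_{j\ge1}\frac{w^j}{j!}(T\ast v^{\ast j})(y-jX).
\]
It changes $\mm$ and $Q$ by the analogous sums with $(-w)^j$. The functions being translated vanish on $(-\infty,0)$ and tend to $0$ at $\infty$, and the sup norms of the terms are summable. As $X\to\infty$, the sup norm of each sum thus tends to the largest sup norm of its terms. This gives \eqref{claim} for large $X$.

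To restore the balance, remove the restriction $\kappa$ of $\nu_0/2$ to an interval $[Y,Y']$ on which it has mass $w$, with $Y>X+L$. Each of the new functions $f\in\{T,\mm,Q\}$ changes by at most $e^w\|f\ast\kappa\|_\infty$. This tends to $0$ as $Y\to\infty$, because $f(y)\to0$ and $\kappa$ has density at most $1/Y$. The claim follows.

Starting from $\nu_0/2$, apply the claim repeatedly with $\varepsilon_k\to0$ and $X_k\to\infty$. Choose $X_{k+1}$ beyond a point $y\ge X_k$ at which $|\mm(y)|>1/2$. The limiting system satisfies \eqref{beta} with $\beta=1/2$ and $M(x)=o(x)$, but $m(x)\not\to0$.
\end{example}

\begin{remark}
Theorem \ref{th2} shows that \eqref{V} is necessary for the sharp Mertens relation to persist under small changes of the primes. It does not assert that \eqref{V} is necessary for an individual system. We have also not constructed a discrete version of Example \ref{exlandau}.
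\end{remark}

\end{document}
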